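\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mean}{\mathbb{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\step}[1]{\par\smallskip\textbf{Step~#1.}}

\title[Sums of two Piatetski-Shapiro numbers]{An asymptotic formula for sums of two Piatetski-Shapiro numbers beyond the van der Corput range}
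\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha_1,\alpha_2>1$ be non-integers with $1/\alpha_1+1/\alpha_2>22/15$. We prove the expected asymptotic formula for the number of solutions of $N=\lfloor n_1^{\alpha_1}\rfloor+\lfloor n_2^{\alpha_2}\rfloor$ as $N\to\infty$. Yoshida obtained this formula with $5/3$ in place of $22/15$. For equal exponents, the range grows from $(1,6/5)$ to $(1,15/11)$. The proof combines the Bombieri--Iwaniec method with a twelfth-moment estimate derived from decoupling.
\end{abstract}

\maketitle

\section{Introduction}

For a non-integral $\alpha>1$, the integers $\lfloor n^\alpha\rfloor$ with $n\in\mathbb{N}=\{1,2,\ldots\}$ are known as \textit{Piatetski-Shapiro numbers}. Waring's problem for these numbers goes back to Segal \cite{Segal}. With enough summands, the circle method counts the representations asymptotically; see Arkhipov and Zhitkov \cite{AZ}, and T\'afula \cite{Tafula} for five or more summands when $\alpha<2$.

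Two summands are harder. Every large integer is of the form $\lfloor n_1^\alpha\rfloor+\lfloor n_2^\alpha\rfloor$ if $\alpha<4/3$ by Deshouillers \cite{Des}, if $\alpha<55/41$ by Gritsenko \cite{Gri}, and if $\alpha<3/2$ by Konyagin \cite{Kon}. Our subject is the number of representations
\[
\cR_{\alpha_1,\alpha_2}(N)=\#\{(n_1,n_2)\in\mathbb{N}^2:\lfloor n_1^{\alpha_1}\rfloor+\lfloor n_2^{\alpha_2}\rfloor=N\},
\]
for which one expects
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\frac{\cR_{\alpha_1,\alpha_2}(N)}{N^{1/\alpha_1+1/\alpha_2-1}}
=\frac{\Gamma(1+1/\alpha_1)\Gamma(1+1/\alpha_2)}{\Gamma(1/\alpha_1+1/\alpha_2)}.
\end{equation}
Yoshida \cite[Theorem~1.1]{Yos} proved \eqref{eq:main} for $1/\alpha_1+1/\alpha_2>5/3$. For $1/\alpha_1+1/\alpha_2>3/2$, the range suggested by van der Corput's second derivative test, the same paper gives an upper bound of the right order. It also gives a matching lower bound under two further conditions on the exponents.

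\subsection{Asymptotic results}

Our main theorem passes the threshold $3/2$.

\begin{theorem}\label{thm1}
Let $\alpha_1,\alpha_2>1$ be non-integers with $1/\alpha_1+1/\alpha_2>22/15$. Then \eqref{eq:main} holds.
\end{theorem}

In particular, \eqref{eq:main} holds throughout the range of the non-asymptotic results of \cite{Yos}, with no further conditions. For equal exponents we obtain the following.

\begin{corollary}\label{cor1}
If $\alpha\in(1,15/11)$, then
\[
\cR_{\alpha,\alpha}(N)\sim\frac{\Gamma(1+1/\alpha)^2}{\Gamma(2/\alpha)}N^{2/\alpha-1}\quad(N\to\infty).
\]
\end{corollary}

Note that $6/5<4/3<55/41<15/11=1.3636\ldots$. When the exponents are far apart, the proof gives a little more.

\begin{theorem}\label{thm2}
Let $1<\alpha_1\le\alpha_2$ be non-integers with $7/\alpha_1+5/\alpha_2>9$ and $28/\alpha_1+29/\alpha_2>41$. Then \eqref{eq:main} holds. In particular, it holds if $\alpha_1\le56/53$ and $\alpha_2<2$.
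\end{theorem}

We expect \eqref{eq:main} for all $\alpha_1,\alpha_2\in(1,2)$, and we do not prove this. A comparison shows where the difficulty lies. The region $N\le x^\alpha+y^\alpha<N+1$ is part of a thin annulus of radius $X=N^{1/\alpha}$, and has area $\asymp X^{2-\alpha}$. An error term $O(X^{\theta+\epsilon})$ in the planar lattice point problem suffices to count its lattice points when $\alpha<2-\theta$. Corollary~\ref{cor1} corresponds to the exponent $\theta=7/11$ of Iwaniec and Mozzochi \cite{IM}. Huxley's exponent $131/208$ \cite{Hux3}, which we do not match, corresponds to $\alpha<1.3701\ldots$. Even the conjectural exponent $1/2$ corresponds only to $\alpha<3/2$.

\subsection{Outline of the proof}

Because of the two floor functions, counting the lattice points in the annulus is not enough. We must also show that $n_2^{\alpha_2}$ is equidistributed modulo $1$ along them. This leads to sums of the shape
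\[
\sum_h\sum_n e\bigl(hAf(n/X)+Bg(n/X)\bigr),
\]
where the term $Bg$ is as large as $hAf$. The lattice point problem is the case $B=0$.

After a Farey dissection and Poisson summation, each short arc of the curve gives a sum of $e(T\mu u^2/v)$ over a planar lattice. The effect of $Bg$ is to translate this lattice by an amount that we cannot control, so we take a supremum over all translations. The resulting family of phases has six parameters. At small scales it is modelled by the monomials $\xi_1,\xi_2,\xi_1\xi_2,\xi_2^2,\xi_1\xi_2^2,\xi_2^3$, for which square-root cancellation persists up to the twelfth moment. This is just enough to pay for the supremum. Lemmas~\ref{lem:dec} and \ref{lem:max} carry this out, and they are the main new steps.

\subsection{Related work}

The Farey dissection and the counting of coincident arcs by integer matrices are due to Bombieri and Iwaniec \cite{BI}, Iwaniec and Mozzochi \cite{IM}, and Huxley \cite{Hux}. Lemmas~\ref{lem:farey} and \ref{lem:spacing} are versions of their arguments. Bourgain \cite{Bou} applied decoupling within this method. For recent progress on the circle problem, see \cite{LY,CGZZ}.

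The decoupling theorem that we use is due to Guo and Zorin-Kranich \cite{GZK}. We transfer it to nonlinear phases by iterating over scales, an idea used by Pramanik and Seeger \cite{PS} and by Beltran, Hickman and Sogge \cite{BHS}. Our problem can also be viewed as counting integer points near an unevenly dilated space curve. For evenly dilated curves, see Huang \cite{Huang} and Chen, Srivastava and Technau \cite{CST}.

\section{Preliminary lemmas}

We write $e(x)=e^{2\pi ix}$, $\|x\|$ for the distance from $x$ to $\Z$, and $|\cI|$ for the length of an interval. A function has \textit{bounded derivatives} if it and its derivatives of each fixed order are $O(1)$. The implicit constants in a conclusion may depend on those in the hypotheses and on $\epsilon$. The mean value of a trigonometric polynomial in $x\in\R^2$, that is, its constant term, is denoted by $\mean$. It is invariant under invertible affine changes of $x$.

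We first recall three classical estimates; see \cite[Theorem~2.2 and Lemma~3.6]{GK} and \cite[Theorem~5.13]{Tit}.

\begin{lemma}[van der Corput]\label{lem:vdc}
Let $\varphi$ be smooth and real on an interval $\cJ$, and put $S=\sum_{n\in\cJ\cap\Z}e(\varphi(n))$.
\begin{enumerate}
\item If $|\varphi''|\asymp\lambda_2$, then $S\ll|\cJ|\lambda_2^{1/2}+\lambda_2^{-1/2}+1$.
\item If $|\varphi^{(4)}|\asymp\lambda_4$, then $S\ll|\cJ|\lambda_4^{1/14}+|\cJ|^{3/4}\lambda_4^{-1/14}+1$.
\item If $Z\ge1$, $|\cJ|\ll Z$, $|\varphi''|\asymp FZ^{-2}$, and $\varphi^{(j)}\ll FZ^{-j}$ for $j=3,4$, then
\[
S=e(\pm1/8)\sum_{\nu\in\varphi'(\cJ)\cap\Z}\frac{e(\varphi(x_\nu)-\nu x_\nu)}{|\varphi''(x_\nu)|^{1/2}}
+O\bigl(ZF^{-1/2}+\log(F/Z+2)\bigr),
\]
where $\varphi'(x_\nu)=\nu$.
\end{enumerate}
\end{lemma}

The next lemma is the exponent pair $(2/7,4/7)$ for phases whose derivatives may vanish. Put $\Delta_\phi=3(\phi''')^2-\phi''\phi^{(4)}$.

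\begin{lemma}\label{lem:pair}
Let $\phi$ be real with bounded derivatives on a fixed compact interval $\cI$, and suppose that
\begin{equation}\label{eq:nondeg}
|\phi''|+|\phi'''|\gg1,\qquad \sum_{i=0}^9|\Delta_\phi^{(i)}|\gg1 .
\end{equation}
Then, for $F,X\ge1$, $\beta\in\R$, and every interval $\cI'\subset\cI$,
\[
\sum_{n\in(\Z+\beta)\cap X\cI'}e(F\phi(n/X))
\ll\bigl(F^{2/7}X^{2/7}+F^{13/28}X^{-1/28}+XF^{-1/3}\bigr)(\log2F)^3.
\]
\end{lemma}

\begin{proof}
Cut $\cI$ into $O(1)$ intervals, on each of which one term of each sum in \eqref{eq:nondeg} is $\gg1$. By the usual sublevel set estimate, the sets $\{|\phi''|\le\rho\}$ and $\{|\Delta_\phi|\le\delta\}$ have measure $O(\rho)$ and $O(\delta^{1/9})$. Rolle's theorem bounds the number of components of the sets that occur below. The points with $|\phi''|\le F^{-1/3}$ or $|\Delta_\phi|\le F^{-3}$ contribute $O(XF^{-1/3}+1)$.

The rest splits into $O((\log 2F)^2)$ intervals on which $|\phi''|\asymp\rho\gg F^{-1/3}$ and $|\Delta_\phi|\asymp\delta$. If $\rho$ is small, then $|\phi'''|\gg1$ and hence $\delta\asymp1$. So each interval has length $O(\rho\delta^{1/9})$. We may assume $\rho X\ge1$, and apply Lemma~\ref{lem:vdc}(3) with $(\rho X,\rho^3F)$ in place of $(Z,F)$. The new sum has length $O(\rho^2\delta^{1/9}F/X)$. Its weights have size and total variation $O(X(\rho F)^{-1/2})$. The fourth derivative of its phase is $-\Delta_\varphi/(\varphi'')^5$, which has size $\delta\rho^{-5}X^4F^{-3}$. By Lemma~\ref{lem:vdc}(2), the interval contributes
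\[
\ll\rho^{8/7}F^{2/7}X^{2/7}+\rho^{19/14}\delta^{1/12-1/14}F^{13/28}X^{-1/28}+X(\rho F)^{-1/2}+\log2F.
\]
Since $\rho,\delta\ll1$, the lemma follows.
\end{proof}

Smooth weights will be removed as follows.

\begin{lemma}\label{lem:weight}
Let $\cP$ be a finite subset of a fixed rectangle in $\R^2$, and let $V$ have bounded $C^3$ norm on the rectangle. For $c_z\in\mathbb{C}$, put $\cF(x)=\sum_{z\in\cP}c_ze(x\cdot z)$ and $\cF_V(x)=\sum_{z\in\cP}V(z)c_ze(x\cdot z)$. Then $\sup|\cF_V|\ll\sup|\cF|$ and $\mean|\cF_V|^{12}\ll\mean|\cF|^{12}$.
\end{lemma}

\begin{proof}
Extend $V$ to a compactly supported function with bounded $C^3$ norm. Then $\int|\hat V|\ll1$ and $\cF_V(x)=\int\hat V(x')\cF(x+x')\,dx'$. Now apply Minkowski's inequality.
\end{proof}

Put $\Phi(\xi)=(\xi_1\xi_2,\xi_2^2,\xi_1\xi_2^2,\xi_2^3)$, and let $K\ge2$ be a power of $2$. We use the theorem of Guo and Zorin-Kranich \cite[Theorem~1.1]{GZK} with $d=2$, $\mathbf{k}=(1,3)$, $k=3$, and $p=12$. It gives
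\begin{equation}\label{eq:GZK}
\int_{\R^6}\Bigl|\sum_\Box f_\Box\Bigr|^{12}\ll K^{10+\epsilon}\sum_\Box\int_{\R^6}|f_\Box|^{12}.
\end{equation}
Here $\Box$ runs over the dyadic squares of side $1/K$ in $[0,1]^2$, and $\hat f_\Box$ is supported within a small constant times $K^{-3}$ of $\{(\xi,\Phi(\xi)):\xi\in\Box\}$. We need the following local form.

\begin{lemma}\label{lem:GZK}
Cut a unit square centred at the origin, not necessarily parallel to the axes, into $K^2$ congruent squares $\Box$. Let $\cZ$ consist of at most $K^E$ of its points, and let $|c_\xi|=1$. For $\cZ'\subset\cZ$ and $x'\in\R^4$, put
\[
\cE(\cZ',x')=\mean\Bigl|\sum_{\xi\in\cZ'}c_\xi e\bigl(x\cdot\xi+x'\cdot\Phi(\xi)\bigr)\Bigr|^{12}.
\]
Then, for $Z\ge K^4$,
\[
\int_{|x'|\le Z}\cE(\cZ,x')\,dx'\ll_E K^{10+\epsilon}\sum_\Box\int_{|x'|\le3Z}\cE(\cZ\cap\Box,x')\,dx'.
\]
\end{lemma}

\begin{proof}
The nine maps $\xi\mapsto\xi/8+(\frac12+\frac i{3K},\frac12+\frac j{3K})$, $0\le i,j\le2$, preserve the span of $1$, $\xi_1$, $\xi_2$ and the components of $\Phi$. Each $\Box$ is sent into a single dyadic square of side $1/K$ by one of them. Hence the squares $\Box$ fall into $O(1)$ families, each of which is sent into distinct dyadic squares by one map. It follows that \eqref{eq:GZK} holds for
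\[
f_\Box(x,x')=\Theta\Bigl(\frac{x-x_0}{K^3},\frac{x'-x_0'}{K^3}\Bigr)\sum_{\xi\in\cZ\cap\Box}c_\xi e\bigl(x\cdot\xi+x'\cdot\Phi(\xi)\bigr),
\]
where $\Theta$ is a fixed Schwartz function with $\Theta(0)=1$ and $\hat\Theta$ supported near $0$.

Take the mean over $x_0$, integrate over $|x_0'|\le2Z$, and divide by $K^{18}$. We obtain the desired inequality with both integrals taken over $\R^4$ against a common weight. This weight is $O(1)$ everywhere and $\gg1$ for $|x'|\le Z$. Its integral over $|x'|>3Z$ is $O_E(Z^4K^{-12E})$. If $\cZ\cap\Box\ne\emptyset$, then $1\le\cE(\cZ\cap\Box,x')\le K^{12E}$ for all $x'$. So the range $|x'|>3Z$ can be dropped.
\end{proof}

The last two lemmas of this section concern fractions. For $R\ge1$ and $s\in\R$, let $q(s)$ be the least integer $q\ge R$ such that $|s-a/q|\le R^{-2}$ for some $a$ coprime to $q$. This function has period $1$.

\begin{lemma}\label{lem:farey}
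For $y\ge1$, the set of $s\in[0,1]$ with $q(s)>yR$ has measure $O(y^{-2})$.
\end{lemma}

\begin{proof}
The interval $[s-R^{-2},s+R^{-2}]$ contains at most two fractions with denominator less than $R$. If $q(s)>yR$, it therefore has a subinterval of length $\frac23R^{-2}$ lying between consecutive Farey fractions of order $\lfloor yR\rfloor$. Let $q_0\le q_1$ be their denominators. Then $q_1>yR/2$ and $1/(q_0q_1)\ge\frac23R^{-2}$. Hence $q_0\le3R/y$ and $\|q_0s\|\le q_0R^{-2}+1/q_1\le5/(yR)$. Such $s$ form a set of measure at most $30y^{-2}$.
\end{proof}

For a reduced fraction $a/q$, let $\bar a\in[0,q)$ be the inverse of $a$ modulo $q$.

\begin{lemma}\label{lem:spacing}
Let $Y,Q\ge1$ and $0<\delta_1\le\delta_2\le1$. Let $\Psi\asymp1$ have bounded derivatives on an interval $\cJ$ with endpoints $O(1)$. Suppose that $|\Psi'|\gg1$ throughout $\cJ$ or $|\Psi''|\gg1$ throughout $\cJ$. Then the number of pairs of reduced fractions $s=a/q$, $s'=a'/q'$ in $Y\cJ$ with $Q\le q,q'<2Q$ and
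\[
|\bar a/q-\bar a'/q'|\le\delta_1,\qquad q\Psi(s/Y)-q'\Psi(s'/Y)\ll\delta_2Q
\]
is $\ll YQ^2+Y^2Q^2\delta_2\log2Y+Y^2Q^4\delta_1\delta_2$.
\end{lemma}

\begin{proof}
Define $\bar q$ by $a\bar a-q\bar q=1$, and likewise $\bar q'$. Put
\[
\begin{pmatrix}p&b\\c&d\end{pmatrix}
=\begin{pmatrix}a'&\bar q'\\q'&\bar a'\end{pmatrix}\begin{pmatrix}a&\bar q\\q&\bar a\end{pmatrix}^{-1}\in\mathrm{SL}_2(\Z).
\]
This matrix and $s$ determine $s'=(ps+b)/(cs+d)$. We have $|c|=|q'\bar a-q\bar a'|\le4Q^2\delta_1$, $cs+d=q'/q$, and $p-cs'=q/q'$.

Suppose $c\ne0$. Since $p,d\ll|c|Y$ and $pd\equiv1\pmod c$, there are $O(|c|Y^2)$ matrices with a given $c$. Fix one, and let $s_1,s_2$ be two corresponding values of $s$. Then $|s_1'-s_2'|\le4|s_1-s_2|$, and the relation $cs+d=\Psi(s/Y)/\Psi(s'/Y)+O(\delta_2)$ gives
\[
|c||s_1-s_2|\ll|s_1-s_2|/Y+\delta_2.
\]
If $|c|Y$ exceeds a suitable constant, then $s_1-s_2\ll\delta_2/|c|$. This leaves $\ll1+Q^2\delta_2/|c|\ll Q^2\delta_2/|c|$ values of $s$, and the total is $O(Y^2Q^4\delta_1\delta_2)$. The other $O(1)$ matrices with $c\neq0$ contribute $O(YQ^2)$.

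Suppose $c=0$. Then $q'=q$ and $s'=s+b$ with $b\ll Y$, and $\Psi((s+b)/Y)-\Psi(s/Y)\ll\delta_2$. The value $b=0$ gives $O(YQ^2)$ pairs. If $|\Psi'|\gg1$, then $b\ll Y\delta_2$, so the values $b\ne0$ give $O(Y^2Q^2\delta_2)$ pairs. If $|\Psi''|\gg1$, then each $b\ne0$ confines $s$ to an interval of length $O(Y^2\delta_2/|b|)$. These values give $O(Y+Y^2Q^2\delta_2\log2Y)$ pairs.
\end{proof}

\section{A twelfth-moment estimate}

Fix $C\ge1$, on which all constants in this section may depend. Put $c=1/(100C^2)$ and $\Omega=[-2C,2C]\times[1/(2C),2C]$. For $1\le r\le3$, put
\[
\cO_r=[1/(rC),rC]\times[-rc,rc]^3.
\]
For $\omega=(\mu,\vartheta,\zeta_1,\zeta_2)\in\cO_3$ and a finite set $\cP\subset\Omega$, define
\[
\psi_\omega(z)=\frac{\mu(z_1+\zeta_1)^2}{z_2+\zeta_2+\vartheta(z_1+\zeta_1)},\qquad
\cF_{\cP,\omega}(x)=\sum_{z\in\cP}e\bigl(x\cdot z+T\psi_\omega(z)\bigr).
\]
The denominator is at least $1/(3C)$ on $\Omega$.

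\begin{lemma}\label{lem:dec}
Let $1\le y\le L$ and $T\ge L^3$. Suppose that every square of side $1/L$ contains $O(y)$ points of $\cP$. Then
\[
\int_{\cO_2}\mean|\cF_{\cP,\omega}|^{12}\,d\omega\ll T^\epsilon(Ly)^{12}.
\]
\end{lemma}

\begin{proof}
We may assume that $T$ is large. Let $K\asymp T^\epsilon$ be a power of $2$, put $\rho_i=K^{-4-i}$, and let $J\ge0$ be the least index with $\rho_J<K^2/L$. Then $K^J\le L$, so $J\ll_\epsilon1$. Put $r_i=2+i/(J+1)$ and
\[
\cT_i=\sum_\Box\int_{\cO_{r_i}}\mean|\cF_{\cP\cap\Box,\omega}|^{12}\,d\omega,
\]
where $\Box$ runs over the dyadic squares of side $\rho_i$ that meet $\Omega$. By H\"older's inequality, the integral in the lemma is $O(K^{88}\cT_0)$. Trivially, $\cT_J\ll(K^4y)^{11}\#\cP\ll K^{44}L^2y^{12}$. It suffices to prove
\begin{equation}\label{eq:iter}
\cT_i\ll K^{10+\epsilon}\cT_{i+1}\qquad(0\le i<J),
\end{equation}
since this bounds the integral by $O(K^{132}L^{12+\epsilon}y^{12})$, and $\epsilon$ is arbitrary. Fix $i<J$ and a square $\Box$ of side $\rho=\rho_i$ with centre $z^*$. Note that
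\begin{equation}\label{eq:rho}
\rho\le K^{-4},\qquad T\rho^3\ge K^6.
\end{equation}

\step{1} We change parameters. Put $u_0=z_1^*+\zeta_1$, $v_0=z_2^*+\zeta_2+\vartheta u_0$, $k=u_0/v_0$, and
\[
\ba=(\mu/v_0)^{1/2}(1-k\vartheta,-k),\qquad \bb=v_0^{-1}(\vartheta,1).
\]
The identity $u^2/v=(u-kv)^2/v+2ku-k^2v$ shows that
\begin{equation}\label{eq:normal}
T\psi_\omega(z^*+\rho\xi)=\frac{T\rho^2(\ba\cdot\xi)^2}{1+\rho\,\bb\cdot\xi}+(\text{an affine function of }\xi).
\end{equation}
The map $\omega\mapsto(\ba,\bb)$ has a smooth inverse, because
\[
v_0=1/b_2,\quad \vartheta=b_1/b_2,\quad (\mu/v_0)^{1/2}=a_1-\vartheta a_2,\quad k=-a_2/(a_1-\vartheta a_2).
\]
By compactness, the following hold uniformly in $z^*$: the Jacobian has size $\asymp1$; $|\ba|,|\bb|\asymp1$; and the image of $\cO_{r_{i+1}}$ contains a neighbourhood of radius $\gg_\epsilon1$ of the image of $\cO_{r_i}$.

\step{2} We linearize in the parameters. Cover the image of $\cO_{r_i}$ by a grid of boxes
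\[
\ba=\ba_0+\frac{p}{T\rho^2},\qquad\bb=\bb_0+\frac{p'}{T\rho^3},\qquad (p,p')\in[-K^4,K^4]^4.
\]
Their diameters are $O(K^{-2})$ by \eqref{eq:rho}. So their dilates by any fixed factor have bounded overlap and lie in the image of $\cO_{r_{i+1}}$. On such a dilate,
\begin{align*}
\frac{T\rho^2(\ba\cdot\xi)^2}{1+\rho\,\bb\cdot\xi}-\frac{T\rho^2(\ba_0\cdot\xi)^2}{1+\rho\,\bb_0\cdot\xi}
&=\frac{2(\ba_0\cdot\xi)(p\cdot\xi)+(p\cdot\xi)^2/(T\rho^2)}{1+\rho\,\bb\cdot\xi}\\
&\qquad-\frac{(\ba_0\cdot\xi)^2(p'\cdot\xi)}{(1+\rho\,\bb\cdot\xi)(1+\rho\,\bb_0\cdot\xi)}\\
&=2(\ba_0\cdot\xi)(p\cdot\xi)-(\ba_0\cdot\xi)^2(p'\cdot\xi)+E(\xi).
\end{align*}
On $[-1/2,1/2]^2$, the $C^3$ norm of $E$ is $\ll K^4\rho+K^8/(T\rho^2)\ll1$.

\step{3} Rotate the coordinates so that $\ba_0=(0,|\ba_0|)$. The polynomial in the last line becomes $x'\cdot\Phi(\xi)$, where $x'=(2|\ba_0|p,-|\ba_0|^2p')$. Put
\[
c_\xi=e\Bigl(\frac{T\rho^2(\ba_0\cdot\xi)^2}{1+\rho\,\bb_0\cdot\xi}\Bigr),
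\]
which does not depend on $(p,p')$. Let $\cP'$ be any subset of $\cP\cap\Box$, and let $\cZ'$ be the corresponding set of points $\xi$. The affine function in \eqref{eq:normal} does not affect the mean over $x$. Hence Lemma~\ref{lem:weight}, applied with $V=e(E)$ and with $V=e(-E)$, gives
\[
\mean|\cF_{\cP',\omega}|^{12}\asymp\cE(\cZ',x').
\]
Since $\#\cP\ll T\le K^{O(1/\epsilon)}$, we may apply Lemma~\ref{lem:GZK} on each box, with $Z\asymp K^4$. Summing over the boxes and then over $\Box$ proves \eqref{eq:iter}.
\end{proof}

We now deduce a bound that is uniform over translations of the lattice. Cover the rectangle $[1/C,C]\times[0,1]$ of points $(\mu,\theta)$ by a grid of \textit{cells} $\fc$ of size $T^{-1}\times(Ty^2)^{-1}$. Let $\cM(\fc)$ be the supremum of
\begin{equation}\label{eq:local}
\Bigl|\sum_{m,l\in\Z}V(u,v)\,e\Bigl(\frac{T\mu u^2}{v}+x_1m+x_2l\Bigr)\Bigr|,
\quad u=\frac m{Ly}+\tau,\quad v=\frac{y(l+\theta m)}L+\sigma.
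\end{equation}
The supremum is over $(\mu,\theta)\in\fc$, all real $x_1,x_2,\sigma,\tau$, and all $V$ supported in $[-C,C]\times[1/C,C]$ with $C^3$ norm at most $1$.

\begin{lemma}\label{lem:max}
If $L$ is sufficiently large, $1\le y\le L^{1/2}$, and $T\ge L^3$, then
\[
\sum_\fc\cM(\fc)^{12}\ll T^{4+\epsilon}L^{12}y^{14}.
\]
\end{lemma}

\begin{proof}
Divide the cells into $O(y^2)$ groups, in each of which $|\theta-\theta_0|\le cy^{-2}$ for some $\theta_0$. Fix a group, and put
\[
\Lambda=\Bigl\{\Bigl(\frac m{Ly},\frac{y(l+\theta_0m)}L\Bigr):m,l\in\Z\Bigr\},\qquad
\cP=\Lambda\cap\Omega,\qquad\vartheta=y^2(\theta-\theta_0).
\]
A square of side $1/L$ contains $O(y)$ points of $\Lambda$. In the coordinates $(\mu,\vartheta)$, the cells are squares of side $1/T$.

For a suitable $\zeta\in\R^2$, the variables in \eqref{eq:local} are $u=z_1+\zeta_1$ and $v=z_2+\zeta_2+\vartheta u$, where $z$ runs over $\Lambda$. The value of \eqref{eq:local} is unchanged if an element of $\Lambda$ is added to $\zeta$. Since $L/y$ is large, the coset $\zeta+\Lambda$ has $\gg L^2$ points in $[-c,c]^2$. The squares of side $1/T$ centred at these points are disjoint.

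Let $\zeta$ be any of these points and put $\omega=(\mu,\vartheta,\zeta)$. Then only $z\in\cP$ contribute to \eqref{eq:local}. If $\omega'\in\cO_2$ and $|\omega'-\omega|\ll1/T$, then $V(u,v)e(T(\psi_\omega-\psi_{\omega'}))$ has bounded $C^3$ norm as a function of $z\in\Omega$. By Lemma~\ref{lem:weight}, \eqref{eq:local} is $\ll\sup|\cF_{\cP,\omega'}|$. The sixth power of $\cF_{\cP,\omega'}$ has $O(L^2)$ frequencies, as they lie in $\Lambda\cap6\Omega$. So the Cauchy--Schwarz inequality and Parseval's identity give
\[
\sup|\cF_{\cP,\omega'}|^{12}\ll L^2\,\mean|\cF_{\cP,\omega'}|^{12}.
\]
Average this over $\omega'$ in the product of $\fc$ with the union of the above squares. That set has volume $\gg L^2T^{-4}$, and hence
\[
\cM(\fc)^{12}\ll T^4\int_{\fc\times[-2c,2c]^2}\mean|\cF_{\cP,\omega'}|^{12}\,d\omega'.
\]
By Lemma~\ref{lem:dec}, each group contributes $O(T^{4+\epsilon}(Ly)^{12})$.
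\end{proof}

\section{Proofs of Theorems~\ref{thm1} and \ref{thm2}}

Both theorems rest on one exponential sum. Let $f,g$ be real functions with bounded derivatives on a fixed compact interval $\cI$, and suppose that
\begin{equation}\label{eq:f}
|f''|\gg1,\qquad|f'''|+|f^{(4)}|\gg1.
\end{equation}
Let $1\le X\le A\le N$ be real numbers. Let $B$ be real, and put $G=g''/f''$. We assume that
\begin{equation}\label{eq:B}
\text{either}\quad B=0,\qquad\text{or}\quad|B|\asymp N\ \text{ and }\ |G'|\gg1.
\end{equation}
Fix smooth compactly supported functions $w$ on $\R$ and $W$ on the interior of $\cI$. For $\beta,\beta'\in\R$, put $\phi_h=hAf+Bg$ and
\[
S=\sum_{h\in\Z}w(hA/N)e(h\beta')\sum_{n\in\Z+\beta}W(n/X)e(\phi_h(n/X)),
\]
where the term $h=0$ is omitted if $B=0$.

\begin{lemma}\label{lem:S1}
Suppose that, for some fixed $\kappa>0$,
\begin{equation}\label{eq:a}
N^{22+5\kappa}\le A^{15}X^{15},\qquad N^{13+3\kappa}\le A^8X^{10}.
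\end{equation}
Then $S\ll XN^{-\delta}$ for some $\delta=\delta(\kappa)>0$, uniformly in $\beta$ and $\beta'$.
\end{lemma}

\begin{proof}
We may assume that $N$ is large. Define $\Psi$ by $\Psi(f'(t))=|f''(t)|^{1/3}$. By \eqref{eq:f}, $|\Psi'|+|\Psi''|\gg1$. After splitting $W$ into $O(1)$ pieces and shortening $\cI$, we may assume that $\Psi$ satisfies the hypothesis of Lemma~\ref{lem:spacing} on $f'(\cI)$.

Put $\ell_h=hA+BG$, so that $\phi_h''=f''\ell_h$. Put also $D=AX$ and $U_0=D^{2/3}N^{-\kappa/12}$. By \eqref{eq:a},
\[
A\ge N^{11/15},\qquad X\ge N^{7/15},\qquad U_0\ge N^{44/45}.
\]
Take a smooth partition of unity
\[
1=\chi_0(\ell/U_0)+\sum_{U=2U_0,4U_0,\ldots}\bigl(\chi(\ell/U)+\chi(-\ell/U)\bigr),
\]
with $\chi_0$ supported in $[-2,2]$ and $\chi$ in $[1/2,2]$. Insert it into $S$ with $\ell=\ell_h(n/X)$. Only $U\ll N$ occur. Let $S_0$ and $S_U$ be the parts with weights $\chi_0(\ell/U_0)$ and $\chi(\ell/U)$. The parts with weight $\chi(-\ell/U)$ take the form of $S_U$ after complex conjugation and the change $(h,B)\mapsto(-h,-B)$.

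\step{1} We estimate $S_0$. If $B=0$, then Lemma~\ref{lem:vdc}(1) gives
\[
S_0\ll\sum_{1\le h\ll\min(U_0,N)/A}\bigl((hA)^{1/2}+X(hA)^{-1/2}\bigr)\ll\frac{U_0^{3/2}+XN^{1/2}}A.
\]
If $B\ne0$, then $\ell_h$ is monotone and $|\ell_h'|\asymp N$. The terms with $|\ell_h|\le N^{2/3}$ contribute $O(XN^{-1/3})$ for each $h$. For $U\ge N^{2/3}$, the set where $U<|\ell_h|\le2U$ consists of at most two intervals of length $O(U/N)$. By Lemma~\ref{lem:vdc}(1) and partial summation, it contributes $O(U^{3/2}/N+XU^{-1/2})$. There are $O(N/A)$ values of $h$. So in both cases
\begin{equation}\label{eq:S0}
S_0\ll\frac{U_0^{3/2}+XN^{2/3}}A\ll XN^{-\kappa/8}+XN^{-1/15}.
\end{equation}

\step{2} Fix $U$ with $U_0\le U\ll N$, and put
\[
\lambda=\frac{U^4N^\kappa}{D^3},\quad T=U\lambda^2,\quad Y=\frac AX,\quad R=(\lambda Y)^{-1/2},\quad L=\frac U{AR}=\frac{U^3N^{\kappa/2}}{D^2}.
\]
From these definitions and \eqref{eq:a}, we have
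\begin{gather}
L\ge N^{\kappa/4},\qquad T=L^3N^{\kappa/2},\qquad\lambda\ll N^{-2/5},\label{eq:par1}\\
T^2\lambda=\frac{U^{22}N^{5\kappa}}{D^{15}}\ll1,\qquad TY\lambda=\frac{U^{13}N^{3\kappa}}{A^8X^{10}}\ll1.\label{eq:par2}
\end{gather}
In particular, $R^2\gg T$, so $R\ge1$. Let $\chi_1$ be smooth and supported in $[-1,1]$, with integral $1$. Poisson summation in $n$ gives $S_U=X\int\Sigma(t_0)\,dt_0$, where
\begin{align*}
\Sigma(t_0)&=\sum_{h,j\in\Z}w(hA/N)e(h\beta'+j\beta)\\
&\qquad\times\int W(t)\chi\Bigl(\frac{\ell_h(t)}U\Bigr)\chi_1\Bigl(\frac{t-t_0}\lambda\Bigr)e\bigl(\phi_h(t)-jXt\bigr)\frac{dt}\lambda.
\end{align*}

Only $t_0$ within $\lambda$ of the support of $W$ matter. For such $t_0$, put $s=Yf'(t_0)$ and $q=q(s)$. Take the least $a$ coprime to $q$ with $|s-a/q|\le R^{-2}$, and define $t_1$ by $Yf'(t_1)=a/q$. Then $t_1-t_0\ll\lambda$. Let $y\ge1$ be the power of $2$ with $yR\le q<2yR$. Since $Y\ge1$, Lemma~\ref{lem:farey} shows that the set $\cI_y$ of $t_0$ with a given $y$ has measure $O(y^{-2})$.

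\step{3} We bring $\Sigma(t_0)$ into the form \eqref{eq:local}. Put $\theta=\bar a/q$ and $\varpi=q/(yR)\in[1,2)$. The relations
\[
m=ha-jq,\qquad h=\bar am+ql
\]
define a linear bijection $(h,j)\mapsto(m,l)$ of $\Z^2$. Note that $T/L=\lambda X/R$. Hence there are $\tau$ and $\sigma$, depending on $t_1$ but not on $m$ and $l$, such that
\[
\lambda\bigl(\phi_h'(t_1)-jX\bigr)=Tu/\varpi,\qquad\ell_h(t_1)=U\varpi v,
\]
with $u$ and $v$ as in \eqref{eq:local}.

Substitute $t=t_1+\lambda r$ and expand the phase to second order. The constant term $\phi_h(t_1)-jXt_1$ is an affine function of $(m,l)$. The remainder is a function of $(v,r)$ whose derivatives are $O(N\lambda^3)=o(1)$. Likewise, $\ell_h(t)/U-\varpi v$ and its derivatives are $O(N\lambda/U)=o(1)$. Therefore
\[
|\Sigma(t_0)|=\Bigl|\sum_{m,l}e(x_1m+x_2l)\int b(v,r)\,e\Bigl(\frac{Tur}\varpi+\frac{Tf''(t_1)\varpi vr^2}2\Bigr)dr\Bigr|
\]
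for some real $x_1,x_2$. Here $b$ has bounded derivatives and is supported where $1/8\le v\le3$ and $r\ll1$.

If $|u|$ exceeds a suitable constant, two integrations by parts bound the integral by $O((T|u|)^{-2})$. For bounded $u$, complete the square and use the identity
\[
\int b_1(r)e(kr^2/2)\,dr=\frac{e(\pm1/8)}{|k|^{1/2}}\int\hat b_1(\xi)e\bigl(-\xi^2/(2k)\bigr)\,d\xi.
\]
The integral becomes $T^{-1/2}V(u,v)e(\pm T\mu u^2/v)$, where $V$ has bounded derivatives, the sign is that of $-f''$, and
\begin{equation}\label{eq:mu}
\mu=\frac1{2|f''(t_1)|\varpi^3}=\frac12\Bigl(\frac{yR}{q\Psi(a/(qY))}\Bigr)^3\asymp1.
\end{equation}
For $Z\ge1$, there are $O(Z(L^2+Ly))$ pairs $(m,l)$ with $|u|\le Z$ and $v\ll1$. Thus we always have
\begin{equation}\label{eq:triv}
\Sigma(t_0)\ll T^{-1/2}(L^2+Ly).
\end{equation}
If $y\le L^{1/2}$, we cut off smoothly in $u$, conjugate if necessary, and take $C$ large enough in Section~3. This gives
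\begin{equation}\label{eq:cell}
\Sigma(t_0)\ll T^{-1/2}\cM(\fc)+L^2T^{-2},
\end{equation}
where $\fc$ is the cell containing $(\mu,\theta)$.

\step{4} By \eqref{eq:triv}, the sets $\cI_y$ with $y>L^{1/2}$ contribute
\[
\ll\sum_{y>L^{1/2}}y^{-2}T^{-1/2}(L^2+Ly)\ll LT^{-1/2}
\]
to $\int|\Sigma(t_0)|\,dt_0$, where $y$ runs over powers of $2$.

Now let $y\le L^{1/2}$, and let $\nu(\fc)$ be the measure of the set of $t_0\in\cI_y$ that lead to the cell $\fc$. Then $\sum_\fc\nu(\fc)\ll y^{-2}$. Each fraction $a/q$ arises from a set of $t_0$ of measure $O(\lambda)$. By \eqref{eq:mu}, two fractions leading to the same cell are counted in Lemma~\ref{lem:spacing} with $Q=yR$, $\delta_1=(Ty^2)^{-1}$, and $\delta_2=T^{-1}$. Since $YR^2=1/\lambda$, that lemma and \eqref{eq:par2} give
\[
\sum_\fc\nu(\fc)^2\ll y^2\Bigl(\lambda+\frac{\lambda Y}T+\frac1{T^2}\Bigr)\log N\ll\frac{y^2\log N}{T^2}.
\]
By H\"older's inequality and Lemma~\ref{lem:max},
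\begin{align*}
\sum_\fc\nu(\fc)\cM(\fc)
&\le\Bigl(\sum_\fc\nu(\fc)\Bigr)^{5/6}\Bigl(\sum_\fc\nu(\fc)^2\Bigr)^{1/12}\Bigl(\sum_\fc\cM(\fc)^{12}\Bigr)^{1/12}\\
&\ll y^{-1/3}T^{1/6}LN^\epsilon.
\end{align*}
We sum over $y$ and use \eqref{eq:cell} and \eqref{eq:par1}. The result is
\[
S_U\ll XLT^{-1/3}N^\epsilon=XN^{-\kappa/6+\epsilon}.
\]
There are $O(\log N)$ values of $U$. Together with \eqref{eq:S0}, this proves the lemma.
\end{proof}

When $A$ is much larger than $X$, the second condition in \eqref{eq:a} can fail. In that case we estimate the sum for each $h$ separately.

\begin{lemma}\label{lem:S2}
Suppose that, for some fixed $\kappa>0$,
\begin{equation}\label{eq:b}
N^{9+\kappa}\le A^7X^5,\qquad N^{41+\kappa}\le A^{28}X^{29}.
\end{equation}
If $B=0$, assume that $f$ satisfies \eqref{eq:nondeg}. If $B\neq0$, assume that $\xi_1f+\xi_2g$ satisfies \eqref{eq:nondeg} uniformly for unit vectors $\xi$. Then $S\ll XN^{-\delta}$ for some $\delta=\delta(\kappa)>0$.
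\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:pair} with $F=((hA)^2+B^2)^{1/2}$, use partial summation, and sum over $h\ll N/A$. We obtain
\[
\frac SX\ll\Bigl(\Bigl(\frac{N^9}{A^7X^5}\Bigr)^{1/7}+\Bigl(\frac{N^{41}}{A^{28}X^{29}}\Bigr)^{1/28}+\frac{N^{2/3}}A\Bigr)(\log2N)^3.
\]
This suffices, because $A^{12}\ge A^7X^5\ge N^9$.
\end{proof}

From now on, let $\alpha_1\le\alpha_2$ satisfy the hypothesis of Theorem~\ref{thm1} or of Theorem~\ref{thm2}. Constants may depend on $\alpha_1$ and $\alpha_2$. Put
\[
\gamma_i=1/\alpha_i,\qquad A=N^{\gamma_1},\qquad X=N^{\gamma_2},\qquad M=AX/N.
\]
Then $\gamma_2>1/3$, and one of the following holds for some $\kappa>0$:
\begin{itemize}
\item[(a)] \eqref{eq:a} holds;
\item[(b)] \eqref{eq:b} holds, and $\alpha_1<3/2<\alpha_2$.
\end{itemize}
To see this, first let $\gamma_1+\gamma_2>22/15$. If $8\gamma_1+10\gamma_2>13$, we are in case (a). Otherwise
\[
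7\gamma_1+5\gamma_2=15(\gamma_1+\gamma_2)-(8\gamma_1+10\gamma_2)>9,\qquad 28\gamma_1+29\gamma_2>28\cdot\tfrac{22}{15}>41,
\]
and $\gamma_2<19/30$. Next let $\gamma_1+\gamma_2\le22/15$. Then the hypothesis of Theorem~\ref{thm2} holds, and it again forces $\gamma_2<19/30$. Finally, $7\gamma_1+5\gamma_2>9$ implies $\gamma_1>3/4$.

We shall use Poisson summation in the form
\begin{equation}\label{eq:poisson}
\sum_{n'\in\Z}\hat w\bigl(H(n'-x)\bigr)=\frac1H\sum_{h\in\Z}w(h/H)e(hx).
\end{equation}
The next lemma disposes of the representations in which one summand is small.

\begin{lemma}\label{lem:ends}
For sufficiently small $\eta_0>0$, the number of pairs counted by $\cR_{\alpha_1,\alpha_2}(N)$ with $\min(n_1^{\alpha_1},n_2^{\alpha_2})\le\eta_0N$ is $O(\eta_0^{1/5}M+\log 2N)$, uniformly in $\eta_0$.
\end{lemma}

\begin{proof}
Let $\{i,j\}=\{1,2\}$ and $1/(2N)\le\eta\le\eta_0$. It suffices to show that $O(M'+1)$ pairs satisfy $\eta N<n_i^{\alpha_i}\le2\eta N$, where $M'=\eta^{1/5}M$. We may assume that $\eta N$ is large. Put $Z_i=(\eta N)^{\gamma_i}$ and $Z_j=\eta N^{\gamma_j}$. These pairs satisfy $n_i/Z_i\in[1,2]$ and
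\begin{equation}\label{eq:feta}
\frac{N^{\gamma_j}-n_j}{Z_j}=f_\eta\Bigl(\frac{n_i}{Z_i}\Bigr)+O\Bigl(\frac1{\eta N}\Bigr),\qquad
f_\eta(t)=\frac{1-(1-\eta t^{\alpha_i})^{\gamma_j}}\eta.
\end{equation}
Put $X'=\min(Z_1,Z_2)$, $A'=\max(Z_1,Z_2)$, and $N'=A'X'/M'$. Each of $n_1,n_2$ determines the other, so there are $O(X'+1)$ pairs. We may therefore assume $X'\ge\max(1,M')$. Then
\[
1\le X'\le A'\le N'=\eta^{4/5+\gamma_i}N\le\eta N.
\]

Each inequality in \eqref{eq:a} and \eqref{eq:b} can be written as $N^{\kappa'}A^{p}X^{q}\le M^r$ with $\kappa'>0$. Here $(p,q,r)$ is $(7,7,22)$, $(5,3,13)$, $(2,4,9)$, or $(13,12,41)$, so $p+q\ge3r/5$. Since $A'\le\eta^{1/3}A$ and $X'\le\eta^{1/3}X$, the inequality remains true for $(N',A',X',M')$.

As $\eta\to0$, the function $f_\eta$ tends to $\gamma_jt^{\alpha_i}$ with all derivatives, locally uniformly on $(0,\infty)$. So $f_\eta$ and its inverse are close to constant multiples of $t^p$, with $p=\alpha_i$ and $p=\gamma_i$ respectively. We have
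\begin{equation}\label{eq:monomial}
\Delta_{t^p}=p^2(p-1)^2(p-2)(2p-3)t^{2p-6}.
\end{equation}
Thus both functions satisfy \eqref{eq:f}, and in case (b) also \eqref{eq:nondeg}, on any fixed compact subinterval of $(0,\infty)$, uniformly for small $\eta$.

By \eqref{eq:feta}, our pairs give distinct points $(n,n')$ of a translate of $\Z^2$ with $n'-A'f(n/X')\ll A'/N'$. Here $f$ is $f_\eta$ or its inverse, and $n/X'$ lies in a fixed compact subinterval of $(0,\infty)$. Majorize their number by a sum of $W(n/X')\hat w(H(n'-A'f(n/X')))$, with $H=N'/A'$ and fixed $W,\hat w\ge0$. By \eqref{eq:poisson} and Lemma~\ref{lem:S1} or \ref{lem:S2} with $B=0$, this sum is $O(X'/H)=O(M')$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm1} and \ref{thm2}]
For $0<t<1$, put $f(t)=(1-t^{\alpha_2})^{\gamma_1}$ and $g(t)=t^{\alpha_2}$.

\step{1} We check the hypotheses of Lemmas~\ref{lem:S1} and \ref{lem:S2} on compact subintervals of $(0,1)$. The binomial series gives $f''(t)=-\sum_{j\ge1}c_jt^{j\alpha_2-2}$ with all $c_j>0$. Hence
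\[
f''<0,\qquad tf'''+t^2f^{(4)}=\Bigl(t\frac d{dt}\Bigr)^2f''<0,\qquad (f''/g'')'<0.
\]
This proves \eqref{eq:f} and $|G'|\gg1$. It also proves the first condition in \eqref{eq:nondeg} for $\phi=\xi_1f+\xi_2g$, $|\xi|=1$.

In case (b) we need the second condition too. Put $z=1-t^{\alpha_2}$. By induction, for $j\ge1$ the function $t^jf^{(j)}/(1-z)$ is a linear combination of $z^{\gamma_1-1},\ldots,z^{\gamma_1-j}$. The last coefficient is $(-\alpha_2)^j\gamma_1(\gamma_1-1)\cdots(\gamma_1-j+1)$. Also, $t^jg^{(j)}/(1-z)$ is constant. So $t^6\Delta_\phi/(1-z)^2$ is a linear combination of the ten powers
\[
z^{2\gamma_1-2},\ldots,z^{2\gamma_1-6},\qquad z^{\gamma_1-1},\ldots,z^{\gamma_1-4},\qquad1.
\]
If $\xi_1\ne0$, the lowest power $z^{2\gamma_1-6}$ has the coefficient $\xi_1^2\alpha_2^6\gamma_1^2(\gamma_1-1)^2(\gamma_1-2)(2\gamma_1-3)\ne0$. If $\xi_1=0$, the combination is non-zero by \eqref{eq:monomial}. By the Vandermonde determinant, a non-zero combination of ten powers of $z$ vanishes to order at most $9$ at any $z>0$. Compactness now gives \eqref{eq:nondeg}.

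\step{2} We prove an equidistribution statement. Put $H=N/A$. To integers $n_1,n_2$ with $0<n_2<X$, attach the point
\[
(t,u,v)=\bigl(n_2/X,\ H(n_1-Af(n_2/X)),\ n_2^{\alpha_2}\bmod1\bigr)\in(0,1)\times\R\times\R/\Z.
\]
Let $\mathfrak m_N$ be the measure that gives mass $1/M$ to each of these points. Fix $W\in C_c^\infty((0,1))$, $w\in C_c^\infty(\R)$, and $k\in\Z$. By \eqref{eq:poisson},
\[
\int W(t)\hat w(u)e(kv)\,d\mathfrak m_N=\frac SX+\mathbf 1_{k=0}\,\frac{w(0)}X\sum_nW(n/X),
\]
where $S$ is formed with $B=kN$ and $\beta=\beta'=0$. By Lemma~\ref{lem:S1} or \ref{lem:S2}, the right-hand side tends to the Lebesgue integral of $W(t)\hat w(u)e(kv)$.

This class of test functions is closed under multiplication by characters. Take $W,\hat w\ge0$ with product positive on a given compact set, and apply L\'evy's continuity theorem to the finite measures $W\hat w\,\mathfrak m_N$. It follows that $\mathfrak m_N(\mathcal K)$ tends to the volume of $\mathcal K$ for every relatively compact Borel set $\mathcal K$ whose boundary has volume zero.

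\step{3} Fix a small $\epsilon>0$, and consider $t\in[\epsilon,1-\epsilon]$. Take $v\in[0,1)$. The equation $\lfloor n_1^{\alpha_1}\rfloor+\lfloor n_2^{\alpha_2}\rfloor=N$ is equivalent to
\[
0\le N\bigl((f(t)+u/N)^{\alpha_1}-f(t)^{\alpha_1}\bigr)-v<1.
\]
This forces $u\ll_\epsilon1$. For such $u$, the middle expression is $\alpha_1f(t)^{\alpha_1-1}u-v+O_\epsilon(1/N)$. Apply Step~2 to regions slightly larger and slightly smaller than
\[
\{(t,u,v):\epsilon\le t\le1-\epsilon,\ 0\le v<1,\ 0\le\alpha_1f(t)^{\alpha_1-1}u-v<1\}.
\]
We find that the number of representations with $t\in[\epsilon,1-\epsilon]$ is
\[
M\gamma_1\int_\epsilon^{1-\epsilon}(1-t^{\alpha_2})^{\gamma_1-1}\,dt+o(M)\quad(N\to\infty).
\]
For large $N$, every other representation has $\min(n_1^{\alpha_1},n_2^{\alpha_2})\ll\epsilon N$. By Lemma~\ref{lem:ends}, there are $O(\epsilon^{1/5}M+\log N)$ of them. Letting $N\to\infty$ and then $\epsilon\to0$, we conclude that
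\[
\lim_{N\to\infty}\frac{\cR_{\alpha_1,\alpha_2}(N)}M=\gamma_1\gamma_2\int_0^1x^{\gamma_2-1}(1-x)^{\gamma_1-1}\,dx
=\frac{\Gamma(1+\gamma_1)\Gamma(1+\gamma_2)}{\Gamma(\gamma_1+\gamma_2)}.\qedhere
\]
\end{proof}

\end{document}
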